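\documentclass[letterpaper]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\kk{\Bbbk}
\def\BB{\mathbf B}
\def\BBr{\bar{\mathbf B}}
\def\susp{\mathbf s}
\def\one{\mathbf 1}
\def\Ass{\mathcal A\mathit{ss}}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\cX{\mathcal X}
\let\epsilon\varepsilon
\let\phi\varphi

\begin{document}

\title[Homotopy Gerstenhaber algebras and coherent shc algebras]
{Homotopy Gerstenhaber algebras are the\\ coherently strongly homotopy commutative algebras}
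\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franz proved that homotopy Gerstenhaber algebras are strongly homotopy commutative (shc). We extend his structure map by all higher associativity homotopies and prove the converse: the operad of coherent shc algebras is quasi-isomorphic over the integers to that of homotopy Gerstenhaber algebras. The same holds for \(n\)-fold coherent shc algebras and \(E_{n+1}\)-algebras, for all \(n\le\infty\). Along the way we determine the homology of the operad \(B_\infty\). We also show that Franz's additional hypothesis for homotopy commutativity is necessary, and that strict associativity cannot be achieved.
\end{abstract}

\maketitle

\section{Introduction}

Fix a commutative ring \(\kk\). A \emph{strongly homotopy multiplicative (shm) map} \(A\Rightarrow A'\) between augmented dgas is a morphism \(\BB A\to\BB A'\) of their bar constructions. An \emph{shc structure} on \(A\) is an shm map \(\Phi\colon A\otimes A\Rightarrow A\) subject to some of the following conditions. Stasheff--Halperin \cite{SH} impose the first one, and Munkholm \cite{Mu} imposes all four.
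\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The base component \(\Phi_{(1)}\) is the product of \(A\).
\item\label{S2} The restrictions of \(\Phi\) to \(A\otimes\kk\) and \(\kk\otimes A\) are the identity.
\item\label{S3} \(\Phi\circ(\Phi\otimes1)\simeq\Phi\circ(1\otimes\Phi)\).
\item\label{S4} \(\Phi\circ T\simeq\Phi\), where \(T\) transposes the factors.
\end{enumerate}

Homotopy Gerstenhaber algebras (hgas) are the algebras over the second stage \(F_2\cX\) of the surjection operad. The bar construction of an hga is a dg bialgebra \cite{GV}. Franz \cite[Thm.~1.1]{Fr} constructed for any hga a natural \(\Phi\) that satisfies \ref{S1}--\ref{S3} and restricts along the shuffle map \(\nabla\colon\BB A\otimes\BB A\to\BB(A\otimes A)\) to the product of \(\BB A\). He obtained \ref{S4} for \emph{extended} hgas, which carry certain further operations \(F_{kl}\) due to Kadeishvili \cite{Ka03}. The proof is a long computation, and he asks for a conceptual one \cite[Sec.~8]{Fr}. The theorem gives neither higher homotopies nor a converse. Carlson \cite{Ca} describes shc algebras as lying somewhere between \(E_2\)- and \(E_3\)-algebras, without being strictly comparable to them.

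We make the comparison exact by taking all higher homotopies into account. Let \(\cP\) be either the associative operad \(\Ass\) or the Boardman--Vogt resolution \(\cP_n\) of the Barratt--Eccles \(E_n\)-operad. A \emph{\(\cP\)-shc structure} on \(A\) consists of families of shm maps \(A^{\otimes r}\Rightarrow A\) that compose like the elements of \(\cP\), up to coherent homotopy (Definition~\ref{def:shc}). It includes a map \(\Phi\) satisfying \ref{S1}--\ref{S3}, and also \ref{S4} if \(n\ge2\). These structures are governed by an operad \(\cS_\cP\).

\begin{theorem}\label{thm:main}
Let \(\cP=\cP_n\) with \(1\le n\le\infty\), or let \(\cP=\Ass\) and \(n=1\). There is a quasi-isomorphism of operads over \(\Z\)
\[
\cS_\cP\longrightarrow F_{n+1}\cX
\]
with the following consequences over any commutative ring.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every \(F_{n+1}\cX\)-algebra has a natural \(\cP\)-shc structure whose structure map is Franz's \(\Phi\).
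\item Conversely, every \(\cP\)-shc algebra is connected to an \(F_{n+1}\cX\)-algebra by a natural zigzag of quasi-isomorphisms of \(\cP\)-shc algebras.
\end{enumerate}
\end{theorem}

The case \(\cP=\Ass\) retains the exact compatibility with the strictly associative product on \(\BB A\). It leads to a result about the Getzler--Jones operad \(B_\infty\) \cite{GJ}, whose algebras are complexes \(V\) with a dg bialgebra structure on the tensor coalgebra \(T^c(\susp V)\). Batanin--Shoikhet \cite[Sec.~3]{BS} record that its homology is unknown.

\begin{corollary}\label{cor:Binf}
The canonical map \(B_\infty\to F_2\cX\) is a quasi-isomorphism over \(\Z\). In particular, the homology of \(B_\infty\) is the Gerstenhaber operad.
\end{corollary}

We also show that neither the hypothesis for \ref{S4} nor the homotopy in \ref{S3} can be removed from Franz's theorem.

\begin{theorem}\label{thm:sharp}
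\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map \(\Phi\) of an hga satisfies \ref{S4} if and only if the hga admits operations \(F_{kl}\) making it extended.
\item Let \(\kk\ne0\). The normalized cochain algebra of the \(2\)-simplex admits no shm map \(\Phi\) satisfying \ref{S1}, \ref{S2} and \(\Phi\circ(\Phi\otimes1)=\Phi\circ(1\otimes\Phi)\).
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is a chain-level counterpart of the additivity theorem of Dunn \cite{Du} and Lurie \cite[Thm.~5.1.2.2]{Lu}. That theorem predicts an equivalence of homotopy theories. It does not provide shm maps on a given dga, nor does it address strict bialgebra structures on tensor coalgebras, and we do not use it. Actions of Hopf operads on \(\BB A\) were constructed over fields by Fresse \cite{Fre03,Fre07}. The closest earlier result towards the converse is due to Young \cite{Yo}, who recovers an hga up to equivalence from the bialgebra \(\BB A\). That some \(\Phi\) exists for formal reasons was observed by Kadeishvili \cite{Ka04}. Our proofs use Berger's complete graphs \cite{Be}, which Fresse applied to iterated bar constructions in \cite{Fre11}, and an idea of Loday--Ronco \cite{LR}.

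Section~\ref{sec:ext} contains an extension lemma for the shuffle map. In Section~\ref{sec:coh} we define \(\cS_\cP\) and reduce it to an operad of operations on \(\BB A\), which is studied in Section~\ref{sec:bar}. Theorem~\ref{thm:main} and Corollary~\ref{cor:Binf} are proved in Section~\ref{sec:comp}, and Theorem~\ref{thm:sharp} in Sections~\ref{sec:com} and~\ref{sec:strict}.

\section{Preliminaries}

Complexes are graded homologically, except in Section~\ref{sec:strict}. We write \(\bar A\) and \(\BBr A\) for the augmentation ideals of \(A\) and \(\BB A\). The symbol \(\doteq\) indicates that Koszul signs have been omitted.

\subsection{Operads}

Operads are defined over \(\Z\) and indexed by finite sets. Except for Hopf operads they are \emph{connected}, that is, \(\cO(0)=0\) and \(\cO(1)=\Z\), and they act on augmentation ideals.

The coproduct \(\cO\sqcup\cO'\) is a direct sum over trees with labelled leaves whose vertices have at least two inputs and are marked \(\cO\) or \(\cO'\), with adjacent vertices marked differently. The summand for a tree is the tensor product of the corresponding components. This gives the following.

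\begin{lemma}\label{lem:coprod}
If \(\cO'(r)\) is contractible for all \(r\ge2\), then \(\cO\to\cO\sqcup\cO'\) is a homotopy equivalence in each arity.
\end{lemma}

We also consider algebras in symmetric sequences, whose tensor product is \((V\otimes W)(I)=\bigoplus_{I=I'\sqcup I''}V(I')\otimes W(I'')\). There the free \(\cO\)-algebra on \(V\) is the composite \(\cO\circ V\). In particular, \(\cO\) is the free \(\cO\)-algebra on the sequence \(\one\) given by \(\Z\) in arity \(1\). If \(\cO\) contains an associative product, we can therefore form \(\BBr\cO\).

A \emph{Hopf operad} is an operad \(\cP\) in dg coalgebras with \(\cP(0)=\cP(1)=\Z\). We write \(\bar\cP\) for its connected part and \(\partial_i\) for the insertion of \(1\in\cP(0)\) into the input \(i\). A \emph{\(\cP\)-Hirsch algebra} is an augmented dga \(A\) with an action of \(\cP\) on \(\BB A\) by coalgebra maps
\[
\theta\colon\cP(I)\otimes(\BB A)^{\otimes I}\to\BB A
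\]
such that \(1\in\cP(0)\) acts as the empty word. The components of the twisting cochains of \(\theta\) are multilinear operations on \(\bar A\), and the axioms are multilinear identities. Together with the product they present a connected operad \(\cH_\cP\). The product on the bar construction of an hga defines a map \(\cH_{\Ass}\to F_2\cX\).

\subsection{Families of shm maps}

Let \(C\) be a dg coalgebra. A \emph{\(C\)-family} of shm maps \(A\Rightarrow A'\) is a dg coalgebra map \(f\colon C\otimes\BB A\to\BB A'\) with \(f(c\otimes1)=\epsilon(c)1\). Equivalently, it is a map \(t\colon C\otimes\BB A\to\bar A'\) of degree \(-1\) that vanishes on \(C\otimes1\) and satisfies \(d(t)=t\cup t\). Its components \(f_{(k)}\) are extended to the argument \(1\in A\) by \(f_{(1)}(c;1)=\epsilon(c)1\), and by zero for \(k\ge2\). A \(C\)-family and a \(C'\)-family compose to a \(C\otimes C'\)-family.

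Let \(J\) be the chain coalgebra of the interval, with basis \(0\), \(1\), \(e\). A \(J\)-family is a homotopy. In terms of twisting cochains, a homotopy from \(t\) to \(u\) is a map \(h\) of degree \(0\) preserving unit and counit such that \(d(h)=t\cup h-h\cup u\). On conilpotent coalgebras, homotopies form a groupoid under the cup product.

For a further dga \(A''\) the family \(f\otimes1\colon A\otimes A''\Rightarrow A'\otimes A''\) is given by the usual formula, compare \cite[Sec.~5]{Fr},
\begin{equation}\label{eq:whisker}
(f\otimes1)_{(k)}(c;a_1\otimes b_1,\dots,a_k\otimes b_k)\doteq f_{(k)}(c;a_1,\dots,a_k)\otimes b_1\cdots b_k.
\end{equation}
Tensoring with two identities in succession is the same as tensoring with their tensor product. Moreover,
\begin{equation}\label{eq:whisker-rules}
(g\circ f)\otimes1=(g\otimes1)\circ(f\otimes1),\qquad
(f\otimes1)\circ(1_C\otimes\nabla)=\nabla\circ(f\otimes1_{\BB A''}).
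\end{equation}
The first identity is immediate from \eqref{eq:whisker}. The second holds because \eqref{eq:whisker} vanishes on shuffles of length at least \(2\) containing a letter \(1\otimes b\).

\subsection{\texorpdfstring{\(E_n\)}{En}-operads}\label{sec:En}

We recall some facts from \cite{Be}, \cite[\S1.6]{BF} and \cite{MS}. An element \(\kappa\) of the complete graph operad \(\cK(I)\) is a total order on \(I\) together with a label \(\ell_{ij}\ge1\) for each pair \(\{i,j\}\subset I\). One has \(\kappa\le\kappa'\) if for each pair either \(\ell_{ij}<\ell'_{ij}\), or \(\ell_{ij}=\ell'_{ij}\) and the two orders agree on that pair. Composition is by substitution.

The surjection operad \(\cX(I)\) has as basis the sequences \(u\) in \(I\) that contain every element and have no two equal adjacent entries. Let \(\kappa(u)\) be given by the order of first occurrences, with \(\ell_{ij}\) the number of changes in the subsequence of \(i\)'s and \(j\)'s. The Barratt--Eccles Hopf operad \(\cE(I)\) has as basis the non-degenerate sequences \(x=(\sigma_0,\dots,\sigma_p)\) of total orders on \(I\). Let \(\kappa(x)\) be given by the order \(\sigma_0\), with \(\ell_{ij}-1\) the number of times the pair is reversed.

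The basis elements with \(\kappa(-)\le\kappa\) span subcomplexes \(\cX(\kappa)\) and \(\cE(\kappa)\). These are compatible with composition, in the sense that \(\cX(\kappa)\circ_i\cX(\lambda)\subset\cX(\kappa\circ_i\lambda)\), and likewise for \(\cE\). The \(\cE(\kappa)\) are subcoalgebras compatible with the \(\partial_i\). We have
\begin{equation}\label{eq:acyclic}
H_q(\cX(\kappa))=0\qquad\text{for \(q>0\).}
\end{equation}
Indeed, prefixing sequences by the first element \(i\) of \(\kappa\) preserves \(\cX(\kappa)\). It is a homotopy between the identity and a map factoring through \(\cX(\kappa|_{I\setminus i})\), see \cite[Sec.~2]{MS}.

Bounding all labels by \(n\) gives operads \(F_n\cX\) and \(\cE_n\), both models for the chains on the little \(n\)-cubes. We have \(\cE_1=\Ass\), and the hga operation \(E_l(a;b_1,\dots,b_l)\) is \(\pm(a,b_1,a,\dots,b_l,a)\). For finite \(n\), the group \(H(\cE_n(r))\) is free of rank \(r!\). As an algebra, \(H(F_{n+1}\cX)\) is free graded commutative on the suboperad \(\mathcal L\) generated by a generator of \(H_n(F_{n+1}\cX(2))\cong\Z\), and \(\mathcal L(r)\) is free of rank \((r-1)!\). See \cite{Co,Si}.

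Let \(\cP_n=W\cE_n\) be the Boardman--Vogt construction \cite{BM,Fre07}. It is spanned by trees whose vertices have at least two inputs and are labelled by \(\cE_n\), and whose inner edges are labelled by \(J\). An edge labelled \(0\) is contracted. Composition is grafting along an edge labelled \(1\). The map \(\partial_i\) deletes a leaf. If this leaves a vertex with one input, then the vertex is removed and its two edges are merged, using the maximum \(J\otimes J\to J\), or the counit if one of them is external. The result is a Hopf operad, and the map \(\cP_n\to\cE_n\) is a quasi-isomorphism and bijective in arity \(2\). As a graded operad, \(\bar\cP_n\) is free on the trees all of whose inner edges are labelled \(e\).

For a basis element \(x\) of \(\cP_\infty\), let \(\kappa(x)\) be the composite in \(\cK\) of the values of \(\kappa\) on its vertices. The resulting subcoalgebras \(\cP_\infty(\kappa)\) have the compatibilities stated for \(\cE(\kappa)\). Since \(\kappa(x)\) includes a total order, the symmetric groups permute the basis freely, up to sign.

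\section{Extending along the shuffle map}\label{sec:ext}

Let \(I\) be a finite set. The augmentation ideal of \(A^{\otimes I}\) is the direct sum of the \(\bar A^{\otimes K}\) for \(\emptyset\ne K\subset I\). As graded modules we therefore have
\[
\BB(A^{\otimes I})=\bigoplus_{m\in\mathbb N^I}L(m)\otimes\bar A^{\otimes m},
\qquad \bar A^{\otimes m}=\bigotimes_{i\in I}\bar A^{\otimes m_i}.
\]
Here \(L(m)_k\) has as basis the sequences \((K_1,\dots,K_k)\) of non-empty subsets of \(I\) in which each \(i\) occurs \(m_i\) times. We call \(|m|=\sum m_i\) the \emph{weight}.

Modulo terms of lower weight, the bar differential comes from the differential of \(\bar A\) and from the differential \(\partial\) on \(L(m)\) that merges adjacent disjoint subsets. Reading the sequences as lattice paths identifies \(L(m)\) with the normalized chains of \(\prod_i\Delta^{m_i}\) relative to its boundary. Its homology is thus generated by the fundamental class. This class is the signed sum \(\nabla_m\) of all shuffles, which gives the iterated shuffle map \(\nabla\). Hence \(L(m)/\Z\nabla_m\) is a finite acyclic complex of free abelian groups, and we can choose a graded subgroup \(E(m)\) such that
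\begin{equation}\label{eq:L}
L(m)=\Z\nabla_m\oplus E(m)\oplus\partial E(m),\qquad\text{\(\partial\) is injective on \(E(m)\).}
\end{equation}
Note that \(E(m)\) lies in degrees \(\ge2\) and vanishes unless at least two \(m_i\) are non-zero. For \(m=(1,1)\) we can take the span of \((\{1\},\{2\})\).

Let \(C\) be a non-negatively graded dg coalgebra with a basis, and let \(C'\) be a dg subcoalgebra spanned by a part of the basis. Put
\begin{gather*}
D=C\otimes\BB(A^{\otimes I}),\qquad
D'=C'\otimes\BB(A^{\otimes I})+C\otimes\nabla\bigl((\BB A)^{\otimes I}\bigr),\\
Z=\bigoplus_{x}\bigoplus_m x\otimes E(m)\otimes\bar A^{\otimes m},
\end{gather*}
where \(x\) runs through the basis elements outside \(C'\). The choice of \(E(m)\) may depend on \(x\). The following lemma is in the spirit of Munkholm's trivialized extensions \cite{Mu}.

\begin{lemma}\label{lem:ext}
Let \(t'\colon D'\to\bar A'\) be a twisting cochain vanishing on \(C\otimes1\). Restriction to \(Z\) is a bijection from the twisting cochains \(t\colon D\to\bar A'\) extending \(t'\) to the set of all linear maps \(Z\to\bar A'\) of degree \(-1\). Its inverse is given by multilinear formulas independent of \(A\) and \(A'\).
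\end{lemma}

\begin{proof}
Write \(D_p\), \(D'_p\) and \(Z_p\) for the parts of weight at most \(p\). Filter \(D/D'\) by weight and then by the degree in \(C\). On the associated graded module, the differential of \(x\otimes z\otimes a\in Z\) is \(\pm\,x\otimes\partial z\otimes a\) plus an element of \(Z\). By \eqref{eq:L}, the differential is therefore injective on \(Z\), and
\[
D_p=D'_p\oplus Z_p\oplus dZ_p.
\]
Given \(t\) on \(Z\), the twisting equation forces \(t(dz)=(t\cup t)(z)-d\,t(z)\) for \(z\in Z\). As \(t\) vanishes in weight \(0\), the first term on the right only involves lower weights. So this formula defines a unique extension \(t\) recursively.

The map \(R=d(t)-t\cup t\) vanishes on \(D'\) and on \(Z\), and it satisfies
\begin{equation}\label{eq:bianchi}
d(R)=t\cup R-R\cup t.
\end{equation}
If \(R\) vanishes on \(D_{p-1}\), then the right-hand side vanishes on \(D_p\). Hence \(R(dz)=d\,R(z)=0\) for \(z\in Z_p\), so that \(R\) vanishes on \(D_p\).
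\end{proof}

Suppose that a group acts on \(I\) and on the pair \((C,C')\), permuting the basis freely up to sign, and that \(t'\) is invariant. We then choose \(E(m)\) for one \(x\) in each orbit and transport it to the others. By uniqueness, the invariant extensions correspond to arbitrary maps on the summands of \(Z\) belonging to the chosen representatives.

\begin{corollary}\label{cor:classes}
Every coalgebra map \((\BB A)^{\otimes I}\to\BB A'\) extends along \(\nabla\) to an shm map \(A^{\otimes I}\Rightarrow A'\). Every homotopy between the restrictions of two shm maps extends to a homotopy between them.
\end{corollary}

\begin{proof}
Take \((C,C')=(\Z,0)\) and \((C,C')=(J,\partial J)\), respectively.
\end{proof}

\section{Coherent shc structures}\label{sec:coh}

Let \(\cP\) be \(\Ass\) or \(\cP_n\), and let \(\mu\in\cP(2)\) be the product. In general the shm maps \((f\otimes1)\circ(1\otimes g)\) and \((1\otimes g)\circ(f\otimes1)\) are only homotopic. Higher homotopies therefore have to be indexed by trees with levels.

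A \emph{flag} \(\pi\) on a set \(I\) with \(|I|\ge2\) is a strictly increasing chain \(\pi_0<\dots<\pi_k\) of partitions, from the partition into singletons to \(\pi_k=\{I\}\). Put
\[
\cP(\pi)=\bigotimes_{s=1}^k\,\bigotimes_{K\in\pi_s}\cP(K/\pi_{s-1}),\qquad
C(\pi)=\cP(\pi)\otimes J^{\otimes(k-1)},
\]
where \(K/\pi_{s-1}\) is the set of blocks of \(\pi_{s-1}\) contained in \(K\). The factors \(J\) correspond to the levels \(0<s<k\). Setting the \(s\)-th one equal to \(0\) or \(1\) defines the faces \(C_s^0(\pi)\) and \(C_s^1(\pi)\).

Composition in \(\cP\) and the counit of \(J\) give coalgebra maps
\[
\gamma\colon C(\pi)\to\cP(I),\qquad\gamma_s\colon C_s^0(\pi)\to C(\pi\setminus\pi_s).
\]
Call the level \(s\) \emph{simple} if \(\pi_s\) has only one block \(K\) that is not a singleton. In this case \(C_s^1(\pi)=C(\pi'')\otimes C(\pi')\), where \(\pi'\) is the flag on \(K\) induced by \(\pi_0,\dots,\pi_s\), and \(\pi''\) is the flag on \(I/K\) induced by \(\pi_s,\dots,\pi_k\).

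\begin{definition}\label{def:shc}
A \emph{\(\cP\)-shc structure} on \(A\) assigns to each flag \(\pi\) on each finite set \(I\) a \(C(\pi)\)-family \(\Phi^\pi\) of shm maps \(A^{\otimes I}\Rightarrow A\), equivariantly for bijections, such that the following hold.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} On \(C_s^0(\pi)\) the family \(\Phi^\pi\) is the pull-back of \(\Phi^{\pi\setminus\pi_s}\) along \(\gamma_s\).
\item\label{C2} If \(s\) is simple, then on \(C_s^1(\pi)\) it equals \(\Phi^{\pi''}\circ(\Phi^{\pi'}\otimes1)\).
\item\label{C3} There is a \(\cP\)-Hirsch structure \(\theta\) on \(A\) with \(\Phi^\pi\circ(1\otimes\nabla)=\theta\circ(\gamma\otimes1)\) for all \(\pi\).
\item\label{C4} The \emph{structure map} \(\Phi\colon A\otimes A\Rightarrow A\), which is the member indexed by \(\mu\), satisfies \(\Phi_{(2)}(a\otimes1,1\otimes b)=0\).
\end{enumerate}
\end{definition}

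Note that \(\theta\) is determined by the families with \(k=1\). Condition \ref{C3} implies \ref{S2}, and together with \ref{C4} and the twisting equation on \([a\otimes1|1\otimes b]\) it implies \ref{S1}.

For \(\cP=\Ass\) and a fixed order of three inputs, the two flags with \(k=2\) give homotopies from one ternary map to \(\Phi\circ(\Phi\otimes1)\) and to \(\Phi\circ(1\otimes\Phi)\). This is \ref{S3}. For \(\cP_n\) one inserts the path from \(\mu\circ_1\mu\) to \(\mu\circ_2\mu\) in \(\cP_1(3)\). For \(n\ge2\), an edge of \(\cP_n(2)\) gives \ref{S4}.

For \(\cP=\Ass\) and four ordered inputs we get six squares. They form Stasheff's pentagon, with one vertex expanded into a homotopy between the two ways of forming \(\Phi\circ(\Phi\otimes\Phi)\). Condition \ref{C3} makes this homotopy constant on shuffles. By Lemma~\ref{lem:ext}, this determines it up to a higher homotopy, so that the pentagon is a genuine constraint.

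\begin{proposition}\label{prop:free}
The \(\cP\)-shc algebras are the algebras over an operad
\[
\cS_\cP=\cH_\cP\sqcup\cF,
\]
where \(\cF\) is the free operad on a contractible complex of free \(\Z[\Sigma_r]\)-modules, \(r\ge2\), in non-negative degrees. In particular, \(\cH_\cP\to\cS_\cP\) is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Fix a \(\cP\)-Hirsch structure \(\theta\). We describe all ways to choose the \(\Phi^\pi\), by induction on \(|I|\) and then on \(k\). Let \(C'(\pi)\) be the sum of the faces occurring in \ref{C1} and \ref{C2}. On each of them \(\Phi^\pi\) is prescribed by earlier families, and the prescriptions agree on intersections:
\begin{itemize}
\item On \(C_s^0\cap C_t^0\) this follows from \ref{C1} and the associativity of \(\cP\).
\item On \(C_s^0\cap C_t^1\) with \(s\ne t\) it follows from \ref{C2} for \(\pi\setminus\pi_s\), and from \ref{C1} for the part \(\pi'\) or \(\pi''\) that contains the level \(s\).
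\item If \(s<t\) are both simple, then their blocks are nested. On \(C_s^1\cap C_t^1\) both prescriptions are the same threefold composite, by \ref{C2} and the first identity in \eqref{eq:whisker-rules}.
\end{itemize}
They also agree with \ref{C3} on shuffles, by the second identity in \eqref{eq:whisker-rules} and because \(\theta\) is an action. We thus have a twisting cochain on the coalgebra \(D'\) associated with \((C(\pi),C'(\pi))\).

The stabilizer of \(\pi\) permutes the basis of \(C(\pi)\) freely up to sign, since each basis element determines a total order on \(I\). We apply the equivariant form of Lemma~\ref{lem:ext} to one flag in each isomorphism class. It shows that the extensions are parametrized by arbitrary multilinear maps \(\bar A^{\otimes m}\to\bar A\). There is one such map, of degree \(|x|+|z|-1\ge1\), for each representative \(x\), each \(m\) and each element \(z\) of a basis of \(E(m)\). Condition \ref{C4} says that the parameter for \(x=\mu\) and \(z=(\{1\},\{2\})\) is zero.

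A \(\cP\)-shc structure is therefore naturally the same as a \(\cP\)-Hirsch structure together with a collection of arbitrary multilinear maps. Such a collection is an action of the free operad \(\cF\) on generators \(g\) and \(dg\), with one \(g\) for each remaining parameter. The last claim follows from Lemma~\ref{lem:coprod}.
\end{proof}

\section{Operations on the bar construction}\label{sec:bar}

\subsection{The free Hirsch algebra}

Loday--Ronco \cite{LR} found the free algebra over the non-differential version of \(B_\infty\) inside the free algebra with two associative products. We adapt their argument by letting one of the products have a non-zero boundary.

\begin{proposition}\label{prop:bar-H}
For any Hopf operad \(\cP\), the map of \(\bar\cP\)-algebras
\[
\bar\cP\circ\susp\one\longrightarrow\BBr\cH_\cP
\]
induced by the inclusion of the generator is a homotopy equivalence in each arity. If each \(\cP(r)\) is free over \(\Z[\Sigma_r]\), then each \(\cH_\cP(r)\) is projective.
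\end{proposition}

\begin{proof}
Let \(\Lambda\) be the acyclic complex with basis \(c\) in degree \(0\) and \(dc\). Let \(\cT\) be the operad whose algebras are complexes \(V\) with a chain map \(V\otimes\Lambda\otimes V\to V\) such that the two induced maps \(V\otimes\Lambda\otimes V\otimes\Lambda\otimes V\to V\) agree. We write \(x\cdot y\) and \(x\star y\) for the products given by \(c\) and \(dc\). Since \(\cT(r)=\Z[\Sigma_r]\otimes\Lambda^{\otimes(r-1)}\), Lemma~\ref{lem:coprod} shows that
\[
\bar\cP\longrightarrow\cO=\bar\cP\sqcup\cT
\]
is a homotopy equivalence in each arity.

For any dga \(A\), the complex \(\BBr A\) is a \(\cT\)-algebra. The product \(x\cdot y\) is concatenation. Its boundary \(x\star y\) is, up to sign, concatenation followed by multiplying the last letter of \(x\) with the first letter of \(y\). If \(A\) is a \(\cP\)-Hirsch algebra, then \(\BBr A\) is thus an \(\cO\)-algebra. It suffices to prove that
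\begin{equation}\label{eq:F}
F=\cO\circ\susp\one\longrightarrow\BBr\cH_\cP
\end{equation}
is an isomorphism.

\emph{Step 1: a coproduct on \(F\).} For an \(\cO\)-algebra \(V\), we make \(Q(V)=V\oplus(V\otimes V)\) into an \(\cO\)-algebra. Write \(V_+=\Z\oplus V\) and identify \((x,\xi)\) with \(x\otimes1+1\otimes x+\xi\in V_+\otimes V_+\). Then \(Q(V)\) is the part of the augmentation ideal on which the two projections to \(V_+\) agree, hence a \(\bar\cP\)-subalgebra. The operad \(\cT\) acts by
\begin{align*}
(x,\xi)\cdot(y,\eta)&=(x\cdot y,\ \xi\cdot y+x\cdot\eta+x\otimes y),\\
(x,\xi)\star(y,\eta)&\doteq(x\star y,\ \xi\star y+x\star\eta),
\end{align*}
where multiplication from the left acts on the first tensor factor and multiplication from the right on the second. The second formula is the boundary of the first, and the associativity conditions follow by expanding. For \(V=\BBr A\), deconcatenation is a map of \(\cO\)-algebras \(V\to Q(V)\).

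Let \(\Delta\colon F\to Q(F)\) be the map of \(\cO\)-algebras for which the generator is primitive. It has the form \(\Delta x=(x,\bar\Delta x)\), and
\begin{equation}\label{eq:inf}
\bar\Delta(x\cdot y)=\bar\Delta x\cdot y+x\cdot\bar\Delta y+x\otimes y.
\end{equation}
The elements on which \(\Delta\) is coassociative form a subcomplex containing the generator. It is closed under \(\bar\cP\) because \(\cP\) is coassociative. It is closed under the product \(x\cdot y\), since for such \(x\) and \(y\) both iterates of \(\bar\Delta\) give
\[
\bar\Delta^2x\cdot y+x\cdot\bar\Delta^2y+\bar\Delta x\otimes y+x\otimes\bar\Delta y+\textstyle\sum x'\otimes(x''\cdot y')\otimes y'',
\]
where \(\bar\Delta x=\sum x'\otimes x''\). Being a subcomplex, it is also closed under \(\star\). Hence \(F_+\) is a dg coalgebra on which \(\cP\) acts by coalgebra maps.

\emph{Step 2: \(F_+\) is a bar construction.} Let \(V\subset F\) be the subcomplex of primitive elements. Define \(p\colon F\to F\) by induction on the arity,
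\[
p(x)=x-\textstyle\sum x'\cdot p(x'').
\]
By induction and \eqref{eq:inf},
\[
\bar\Delta p(x)=\textstyle\sum x'\otimes x''-\sum x'\otimes x''\cdot p(x''')-\sum x'\otimes p(x'')=0.
\]
Thus \(p\) is an equivariant projection onto \(V\), and its definition shows that \(V\) generates \(F\) under the product \(x\cdot y\). By \eqref{eq:inf}, the surjection \(\bigoplus_{k\ge1}V^{\otimes k}\to F\) takes deconcatenation to \(\bar\Delta\). It is injective: the iterate \(\bar\Delta^{k-1}\) recovers the component of highest length \(k\), and \(V^{\otimes k}\) is a direct summand of \(F^{\otimes k}\).

Moreover, \(V\) is closed under \(\star\), which makes \(\bar A=\susp^{-1}V\) a dga. Because \(\star\) is the boundary of concatenation, the differential of \(F\) is the bar differential. So \(F=\BBr A\), and \(A\) is a \(\cP\)-Hirsch algebra.

\emph{Step 3: \(A\) is free.} Let \(A'\) be a \(\cP\)-Hirsch algebra in symmetric sequences with a map \(\one\to\bar A'\). This map extends uniquely to a map of \(\cO\)-algebras \(f\colon F\to\BBr A'\). The two resulting maps \(F\to Q(\BBr A')\) agree on the generator, so \(f\) commutes with the coproducts. It therefore preserves primitives. As it also preserves concatenation, \(\star\) and the action of \(\cP\), it is the bar construction of a morphism \(A\to A'\) of \(\cP\)-Hirsch algebras. This morphism is unique because \(f\) is. Hence \(\bar A\) is free on \(\one\), that is, \(\bar A=\cH_\cP\), and \eqref{eq:F} is an isomorphism.

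For the last claim, \(\susp\cH_\cP(r)=V(r)\) is a direct summand of the free \(\Z[\Sigma_r]\)-module \(F(r)\).
\end{proof}

\subsection{The action for surjection algebras}

For \(\kappa\in\cK(I)\) and \(m\in\mathbb N^I\), define a complete graph \(\kappa[m]\) on the set \(\{(i,a)\mid i\in I,\ 1\le a\le m_i\}\) as follows. The order is lexicographic. The label of the pair \((i,a)\), \((j,b)\) is \(1\) if \(i=j\), and \(\ell_{ij}+1\) otherwise.

For a map \(\cH_\cP\to\cX\), we write \(\tau_{x,m}\in\cX(|m|)\) for the component of the twisting cochain of \(\theta\) on \(x\in\cP(I)\) and on words of lengths \(m_i\). It has degree \(|x|+|m|-1\).

\begin{proposition}\label{prop:action}
There is a map of operads \(\cH_{\cP_\infty}\to\cX\), preserving the product, such that \(\cP_1\) acts through \(\cP_1\to\Ass\) by the hga product on \(\BB A\), and such that
\begin{equation}\label{eq:carried}
\tau_{x,m}\in\cX(\kappa[m])\qquad\text{for \(x\in\cP_\infty(\kappa)\).}
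\end{equation}
In particular, it restricts to maps \(\cH_{\cP_n}\to F_{n+1}\cX\).
\end{proposition}

\begin{proof}
We first observe that \eqref{eq:carried} is stable under composition. If the action respects a composite \(x\circ_iy\), then \(\tau_{x\circ_iy,m}\) is a sum of terms
\[
\pm\,\tau_{x,m'}(\dots,\tau_{y_1,m^1},\dots,\tau_{y_k,m^k},\dots),
\]
where \(y_1\otimes\dots\otimes y_k\) occurs in the iterated diagonal of \(y\). Consider a pair of variables. If they lie in two different \(\tau_{y_s}\), then their label is \(1\), and they are ordered by the index \(s\). This is the required order if they belong to the same word. If they belong to different words, it is permitted because \(\kappa[m]\) has a label \(\ge2\) there. For all other pairs the required bound is the one for \(\tau_{x,m'}\) or for \(\tau_{y_s,m^s}\).

The non-zero components of the hga product on two non-empty words are \(\tau_{\mu,(1,l)}=\pm E_l\). They satisfy \eqref{eq:carried}, and hence so does the action of \(\cP_1\).

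We now proceed by induction on \(|I|\ge2\). The twisting cochain on \(\cP_\infty(I)\otimes(\BB A)^{\otimes I}\) is prescribed on three kinds of tensors \(x\otimes w\):
\begin{itemize}
\item if \(x\) is decomposable, by composing earlier operations;
\item if some word \(w_i\) is empty, by the action of \(\partial_ix\);
\item if \(x\in\cP_1(I)\), by the hga product.
\end{itemize}
These prescriptions are consistent because \(\bar\cP_\infty\) is free, \(\cP_1\) is a Hopf suboperad, and the axioms hold for fewer inputs. They define a twisting cochain on a subcoalgebra and satisfy \eqref{eq:carried}. Any equivariant extension of this twisting cochain satisfies the axioms of an action in arity \(|I|\).

It remains to choose \(\tau_{x,m}\) for all \(m\) with positive entries and for one \(x\) in each orbit of generators outside \(\cP_1\). We use induction on \(|m|\) and then on \(|x|\). The twisting equation has the form
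\begin{equation}\label{eq:obstruction}
d\tau_{x,m}=\pm\,\tau_{dx,m}+\sum\pm\,\tau_{x,m-1_i}\circ\mu+\sum\pm\,\tau_{x',m'}\,\tau_{x'',m''}.
\end{equation}
In the first sum two adjacent letters of the \(i\)-th word are multiplied. In the second, \(x'\otimes x''\) runs through the diagonal of \(x\), and \(m=m'+m''\) with both summands non-zero.

The right-hand side is already defined, and it is a cycle by \eqref{eq:bianchi}. It lies in \(\cX(\kappa(x)[m])\). This is clear for the first two kinds of terms. In a product, two variables from different factors have label \(1\), and they are correctly ordered if they belong to the same word. Finally, the degree \(|x|+|m|-2\) of this cycle is positive, since the elements of arity \(2\) and degree \(0\) lie in \(\cP_1\). By \eqref{eq:acyclic} we can solve \eqref{eq:obstruction} in \(\cX(\kappa(x)[m])\).
\end{proof}

\section{The comparison}\label{sec:comp}

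Let \(\cP\) and \(n\) be as in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:qi}
The map \(\cH_\cP\to F_{n+1}\cX\) is a quasi-isomorphism.
\end{proposition}

\begin{proof}
We first show that the map of \(\bar\cP\)-algebras
\[
\rho\colon\bar\cP\circ\susp\one\to\BBr F_{n+1}\cX
\]
is a quasi-isomorphism. This is the familiar description of the bar construction of a free \(E_{n+1}\)-algebra, compare \cite{Fre11}, but we need it for our particular action. The case \(n=\infty\) follows from the others by taking the union, so let \(n\) be finite.

The complex \(\cP(2)\) has basis elements \(e_k\) and \(Te_k\) in each degree \(k<n\). Likewise, \(F_{n+1}\cX(2)\) has basis elements \(u_k=(1,2,1,\dots)\) and \(Tu_k\) in each degree \(k\le n\). By \eqref{eq:carried} we have \(\tau_{e_k,(1,1)}=c_ku_{k+1}\) for integers \(c_k\), and \(c_0=\pm1\). For \(k\ge1\), equation \eqref{eq:obstruction} reduces to \(d\tau_{e_k,(1,1)}=\pm\tau_{de_k,(1,1)}\), whence \(c_k=\pm1\) for all \(k\).

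Let \(z=e_{n-1}\pm Te_{n-1}\) be the cycle with \(\epsilon(z)=0\). Its action on words of length one is
\[
\theta(z;[a],[b])=\pm[\beta(a,b)],
\]
where \(\beta=u_n\pm Tu_n\) is a cycle, hence a generator of \(H_n(F_{n+1}\cX(2))\). Thus \([\lambda]\) is the image under \(\rho\) of a cycle whenever \(\lambda\) is an iterated composite of \(\beta\). Such composites span \(\mathcal L\).

Filter \(\BBr F_{n+1}\cX(I)\) by the length of words. The first page of the spectral sequence is the bar construction of the free commutative algebra on \(\mathcal L\). By the Koszul resolution, the second page is free on the shuffle products of words \([\lambda_1],\dots,[\lambda_k]\), where the \(\lambda_s\) are basis elements of \(\mathcal L\) on the blocks of a partition of \(I\). No divided powers occur since the blocks are distinct. The rank of this page is \(|I|!\).

The product of \([\lambda_1],\dots,[\lambda_k]\) by means of \(\mu\in\cP(2)\) is the image under \(\rho\) of a cycle. It equals the shuffle product up to shorter words. So the spectral sequence degenerates at the second page, the homology is free of rank \(|I|!\), and \(H(\rho)\) is surjective. Since \(H(\cP(I))\) is also free of rank \(|I|!\), the map \(H(\rho)\) is bijective.

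By Proposition~\ref{prop:bar-H}, the map \(\BBr\cH_\cP\to\BBr F_{n+1}\cX\) is now a quasi-isomorphism. For either operad \(\cO\), the words of length one form a subcomplex \(\susp\cO(I)\subset\BBr\cO(I)\). The quotient has a finite filtration by sums of tensor products of components of lower arity, all of which are bounded below and free over \(\Z\). The claim follows by induction on \(|I|\) and the five lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:free}, we can extend \(\cH_\cP\to F_{n+1}\cX\) to \(\cS_\cP\) by assigning arbitrary values to the parameters \(g\). Every such extension is a quasi-isomorphism by Propositions~\ref{prop:free} and~\ref{prop:qi}.

Franz's \(\Phi\) is given by elements of \(F_2\cX\). It is an shm map restricting to the product on \(\BB A\) \cite[Props.~4.1, 4.3]{Fr}, and it satisfies \ref{C4} because \(\Phi_{(2)}(a\otimes1,1\otimes b)=\pm aE_1(1;1)b=0\). We use its components as the values of the parameters with \(x=\mu\) and set the other parameters to zero. By the uniqueness in Lemma~\ref{lem:ext}, the structure map is then Franz's \(\Phi\). This proves (i).

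For (ii), write \(\cS=\cS_\cP\). By Propositions~\ref{prop:free} and~\ref{prop:bar-H}, the map \(\cS(r)\to F_{n+1}\cX(r)\) is a quasi-isomorphism between bounded below complexes of projective \(\Z[\Sigma_r]\)-modules, hence an equivariant homotopy equivalence. The induced map between the free algebras on any complex of \(\kk\)-modules is therefore a homotopy equivalence. For an \(\cS\)-algebra \(A\), the two-sided monadic bar construction \cite[Part~II]{KM} gives natural maps of \(\cS\)-algebras
\[
\bar A\longleftarrow B(\cS,\cS,\bar A)\longrightarrow B(F_{n+1}\cX,\cS,\bar A),
\]
where the last term is an \(F_{n+1}\cX\)-algebra. The left map is a homotopy equivalence. The right map is a quasi-isomorphism in each simplicial degree, hence on total complexes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Binf}]
The operad \(B_\infty\) is generated by the components \(m_k\), \(k\ge2\), of the differential on \(T^c(\susp V)\) and the components \(m_{p,q}\), \(p,q\ge1\), of the product. The identity \(d^2=0\) and the Leibniz rule prescribe the differentials of these generators. The remaining relations express the associativity of the product. They involve only the \(m_{p,q}\), and the ideal they generate is stable under the differential because both threefold products are chain maps.

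Let \(\cM\) be the graded operad presented by the \(m_{p,q}\) and these relations. As graded operads, \(B_\infty=A_\infty\sqcup\cM\) and \(\cH_{\Ass}=\Ass\sqcup\cM\). Filter both by giving \(m_{p,q}\) the filtration degree \(p+q-1\) and \(m_k\) the filtration degree \(0\). This filtration is finite in each arity. Every term of \(dm_{p,q}\) has arity \(p+q\) and involves some \(m_k\), so it has lower filtration degree.

The associated graded map is thus the map of coproducts \(A_\infty\sqcup\cM\to\Ass\sqcup\cM\), with zero differential on \(\cM\). It is a quasi-isomorphism by the description of coproducts in terms of trees, since each \(A_\infty(r)\to\Ass(r)\) is a homotopy equivalence. Hence \(B_\infty\to\cH_{\Ass}\) is a quasi-isomorphism, and Proposition~\ref{prop:qi} completes the proof.
\end{proof}

\section{Homotopy commutativity}\label{sec:com}

The extension lemma characterizes Munkholm's axioms for an arbitrary augmented dga \(A\).

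\begin{proposition}\label{prop:munkholm}
Every coalgebra map \(\nu\colon\BB A\otimes\BB A\to\BB A\) with unit \(1\) is the restriction of an shm map \(\Phi\) satisfying \ref{S1} and \ref{S2}. Any shm map restricting to \(\nu\) satisfies \ref{S3} if and only if \(\nu\) is homotopy associative, and \ref{S4} if and only if \(\nu\) is homotopy commutative.
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:ext} to extend \(\nu\) subject to \ref{C4}. As in Section~\ref{sec:coh}, this gives \ref{S1} and \ref{S2}. The shuffle map is associative and symmetric. By \eqref{eq:whisker-rules}, the maps in \ref{S3} therefore restrict to \(\nu\,(\nu\otimes1)\) and \(\nu\,(1\otimes\nu)\), and those in \ref{S4} to \(\nu\,T\) and \(\nu\). Now apply Corollary~\ref{cor:classes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,\textup{(i)}]
Let \(\nu\) be the product on the bar construction of the hga \(A\). Call a homotopy from \(\nu\,T\) to \(\nu\) \emph{normalized} if it is constant on \(\BB A\otimes1\) and on \(1\otimes\BB A\). It is then given by operations \(F_{kl}\) with \(k,l\ge1\). The homotopy equation on \([a_1|\dots|a_k]\otimes[b_1|\dots|b_l]\) is the formula for \(d(F_{kl})\) that defines an extended hga; see \cite{Ka03} and, for the signs, \cite[Sec.~3.2, Cor.~6.2]{Fr}. By Proposition~\ref{prop:munkholm}, we only have to show that a homotopy \(h\) from \(\nu\,T\) to \(\nu\) can be normalized.

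The restrictions of \(h\) to the two factors are homotopies \(h_1\) and \(h_2\) from the identity of \(\BB A\) to itself. Regard them as \(J\)-families. Then \(g_1=\nu\,(h_1\otimes1)\) and \(g_2=\nu\,(1\otimes h_2)\) are homotopies from \(\nu\) to itself. Since \(\nu\) is unital, \(g_i\) restricts to \(h_i\) on the \(i\)-th factor and is constant on the other. Restriction preserves cup products, so \(h\cup g_1^{-1}\cup g_2^{-1}\) is normalized.
\end{proof}

\section{Strict associativity}\label{sec:strict}

In this section we grade cohomologically.

\begin{lemma}\label{lem:bider}
Assume that \(\Phi\colon A\otimes A\Rightarrow A\) satisfies \ref{S1}, \ref{S2} and \(\Phi\circ(\Phi\otimes1)=\Phi\circ(1\otimes\Phi)\). Then there is a map \(\delta\colon A\otimes A\to A\) of degree \(-1\) that is a graded derivation in each variable and satisfies \(d(\delta)(x,y)\doteq\pm(xy-yx)\).
\end{lemma}

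\begin{proof}
Write \(\phi(a_1,b_1;a_2,b_2)=\Phi_{(2)}(a_1\otimes b_1,a_2\otimes b_2)\). The second component of the associativity equation reads
\begin{multline*}
\phi(a_1,b_1;a_2,b_2)\,c_1c_2+\phi(a_1b_1,c_1;a_2b_2,c_2)\\
\doteq a_1a_2\,\phi(b_1,c_1;b_2,c_2)+\phi(a_1,b_1c_1;a_2,b_2c_2).
\end{multline*}
Put \(\psi(x,y)=\phi(1,x;y,1)\) and \(\chi(x,y)=\phi(x,1;1,y)\). Recall that \(\Phi_{(2)}\) vanishes if an argument is \(1\otimes1\). The following substitutions for \((a_1,b_1,c_1;a_2,b_2,c_2)\) give
\begin{align*}
(1,x,y;z,1,1)&:& \psi(x,z)y+\phi(x,y;z,1)&\doteq\psi(xy,z),\\
(x,1,y;1,z,1)&:& \chi(x,z)y+\phi(x,y;z,1)&\doteq x\psi(y,z)+\phi(x,y;1,z),\\
(x,y,1;1,1,z)&:& \chi(xy,z)&\doteq x\chi(y,z)+\phi(x,y;1,z),\\
(1,1,x;y,z,1)&:& \psi(x,yz)&\doteq y\psi(x,z)+\phi(1,x;y,z),\\
(1,x,1;y,1,z)&:& \psi(x,y)z+\phi(x,1;y,z)&\doteq y\chi(x,z)+\phi(1,x;y,z),\\
(x,1,1;1,y,z)&:& \chi(x,y)z+\phi(x,1;y,z)&\doteq\chi(x,yz).
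\end{align*}
Let \(\delta=\psi-\chi\). Eliminating \(\phi\) from the first three equations shows that \(\delta\) is a derivation in the first variable, and the last three do the same for the second. By the twisting equation and \ref{S1}, we have \(d(\chi)=0\), and \(d(\psi)\) is the commutator up to sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,\textup{(ii)}]
Let \(A=C^*(\Delta^2)\), augmented by any vertex. Let \(p_0\), \(p_1\), \(p_2\) be the idempotents dual to the vertices, and let \(u\), \(v\), \(w\) be dual to the edges \(01\), \(12\), \(02\). These elements generate \(A\), and \(uv\) is a basis of \(A^2\). Suppose that \(\delta\) is as in Lemma~\ref{lem:bider}.

For \(y\) of degree at most \(1\), the element \(\delta(p_i,y)\) lies in the commutative ring \(A^0\). Hence \(\delta(p_i,y)=\delta(p_i^2,y)=2p_i\,\delta(p_i,y)\), which forces \(\delta(p_i,y)=0\). Since \(\delta(p_i,-)\) is a derivation, it vanishes identically. The same holds for \(\delta(-,p_i)\).

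So \(\delta\) is a map of \(A^0\)-bimodules in each variable. In particular, \(\delta(x,u)\in p_0Ap_1=\kk u\) for all \(x\). This gives \(\delta(w,u)=\delta(w,u)\,p_2=0\) and, for degree reasons,
\[
0=\delta(uv,u)=\pm\,\delta(u,u)\,v\pm u\,\delta(v,u)=\pm\,\delta(u,u)\,v.
\]
Thus \(\delta(u,u)=0\). As \(dp_0=\pm u\pm w\), we conclude that
\[
d(\delta)(p_0,u)=d\,\delta(p_0,u)\pm\delta(dp_0,u)\pm\delta(p_0,du)=0.
\]
This contradicts \(p_0u-up_0=u\ne0\).
\end{proof}

\section{Concluding remark}

Franz \cite[Sec.~8]{Fr} points out that the homology of \(F_2\cX\) does not vanish in the degrees where the homotopies live. It causes no obstruction for two reasons. Away from the shuffles, every twisting equation can be solved by Lemma~\ref{lem:ext}. On the shuffles, the equations take place in the acyclic subcomplexes \(\cX(\kappa[m])\). In particular, Proposition~\ref{prop:munkholm} yields \ref{S3} and, for extended hgas, \ref{S4} without the long verifications in \cite{Fr}, and Lemma~\ref{lem:ext} makes the homotopies natural.

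Our higher homotopies are defined recursively and depend on universal choices; we do not have closed formulas for them. We also leave open whether every hga is quasi-isomorphic to one that admits a strictly associative structure map.

\end{document}
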